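\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calE{\mathcal{E}}

\title{Classical solutions and singularity confinement\\ of $q$-Painlev\'e type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the connection-preserving deformations of linear $q$-difference systems that can be solved by first order equations, linear equations and abelian functions. This happens if and only if every composition factor of the linear system depends algebraically on the time variable. The rank, the singularities and the parameters are arbitrary, and $q$ is any nonzero complex number other than a root of unity.

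We also prove that an irreducible Lax linear equation forces singularity confinement and polynomial degree growth on the Zariski closure of every solution. As applications, we treat Fuchsian systems of any rank, including the $q$-Garnier system, and the $q$-Painlev\'e equation of type $A_4^{(1)}$.
\end{abstract}

\section{Introduction}

Jimbo and Sakai \cite{JS} obtained the $q$-Painlev\'e VI equation by deforming a linear $q$-difference system while keeping its connection matrix. Many nonlinear equations have since been found in the same way. Each of them is the compatibility condition
\begin{equation}\label{eq:Lax}
A(x,qt)B(x,t)=B(qx,t)A(x,t)
\end{equation}
of a Lax pair
\[
Y(qx,t)=A(x,t)Y(x,t),\qquad Y(x,qt)=B(x,t)Y(x,t),
\]
where $A$ and $B$ are invertible and rational in $x$. Examples are the second order $q$-Painlev\'e equations \cite{Murata,Yamada}, the $q$-Garnier system \cite{SakaiGarnier} and the $q$-matrix Painlev\'e system \cite{Kawakami}. We call any equation of the form \eqref{eq:Lax} a \emph{$q$-Painlev\'e type equation}.

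For special parameters, these equations have algebraic solutions and $q$-hypergeometric solutions (see, e.g., \cite{SakaiHG}). The $q$-middle convolution of Sakai and Yamaguchi \cite{SY} produces many $q$-hypergeometric integrals. So does the $q$-middle Laplace transform of Adachi and Nobukawa \cite{AN}, who also applied it to Lax linear equations. It is therefore natural to ask which solutions of \eqref{eq:Lax} can be expressed by such integrals, or by any other classical functions.

In the differential setting, this is the irreducibility problem of Painlev\'e. It was solved for the first Painlev\'e equation by K.~Nishioka \cite{KNishioka} and Umemura \cite{Umemura}, and for the sixth by Watanabe \cite{Watanabe} (see also \cite{CL}). Mazzocco \cite{Mazzocco} related classical solutions of the Garnier systems to degenerate monodromy. In the difference setting, S.~Nishioka \cite{SNishioka1,SNishioka2} introduced a notion of irreducibility and proved it for certain $q$-Painlev\'e equations. Casale and Davy \cite{CD} approached the problem through confluence and Galois groupoids. These works treat particular equations of order two. We know of no earlier result covering $q$-Painlev\'e type equations of arbitrary order.

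\medskip

In this paper, we give one answer for all equations \eqref{eq:Lax} and all their solutions. We show that, up to gauge transformations, $A(x,t)$ is classical in $t$ if and only if every composition factor of the system $Y(qx)=AY$ is algebraic in $t$ (Theorem~\ref{thm:main}). In particular,
\begin{quote}
\emph{a solution whose Lax linear equation is irreducible is either algebraic or non-classical.}
\end{quote}
Moreover, every classical solution is obtained from a single linear $q$-difference system with algebraic coefficients.

The idea of the proof is as follows. An irreducible system that varies along a projective curve must degenerate at some point of the curve. The degeneration yields a formal first integral of the deformation, and a Riemann--Roch space turns it into a rational one. This excludes first order equations, and we reduce linear equations to that case.

The same method applies to two standard integrability criteria: singularity confinement \cite{GRP} and vanishing of the algebraic entropy \cite{BV}. In order two, both are explained by Sakai's surfaces \cite{Sakai}. Arinkin and Borodin \cite{AB} and Rains \cite{Rains} realized discrete isomonodromic deformations as isomorphisms between moduli spaces of difference equations. We prove both criteria on the Zariski closure of an arbitrary solution with irreducible Lax linear equation (Theorem~\ref{thm:confine}). This closure need not be a whole moduli space, so the result also covers all reductions of the equations.

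Section~\ref{sec:moduli} states the main theorem and attaches a field of moduli to a deformation. Section~\ref{sec:red} studies the reduction of a system at a valuation. The main theorem is proved in Section~\ref{sec:proof}, and the two integrability criteria in Section~\ref{sec:confine}. Section~\ref{sec:appl} contains the applications, and Section~\ref{sec:concl} lists the questions left open.

Throughout, $q\in\bbC^*$ is not a root of unity, and $\sigma f(x)=f(qx)$. We work in an algebraically closed field $\Omega\supset\bbC(t)$ with an automorphism $T$ such that $T|_{\bbC}=\mathrm{id}$ and $T(t)=qt$. A bar over a subfield denotes its algebraic closure in $\Omega$. We put
\[
\calC=\{f\in\Omega\mid Tf=f\},\qquad k=\overline{\calC(t)}.
\]
Thus $k$ is the field of algebraic functions of $t$. We take $\Omega$ large enough that it has infinite transcendence degree over $k$ and that
\begin{equation}\label{eq:U}
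T(g)=ag\ \text{ has a solution } g\in\GL_N(\Omega)\ \text{ for every } a\in\GL_N(\Omega).
\end{equation}
The field of meromorphic functions on $\bbC^*$, for example, embeds in such an $\Omega$: one repeatedly adjoins generic solutions and takes algebraic closures. Tensor products without a subscript are taken over $k$.

\section{Deformations and their fields of moduli}\label{sec:moduli}

\subsection{Definitions and the main theorem}

A \emph{system} of rank $n$ is an $n$-dimensional $\Omega(x)$-vector space $M$ with a $\sigma$-semilinear bijection $\Phi$. A basis $e$, written as a column, determines a matrix $A$ by $\Phi e=Ae$. A change of basis replaces $A$ by $\sigma(G)AG^{-1}$. Hence isomorphism classes of systems are gauge equivalence classes of equations $Y(qx)=A(x)Y(x)$. The matrix of $\Phi^j$ is
\[
A_{[j]}=A(q^{j-1}x)\cdots A(qx)A(x).
\]
We call $M\neq0$ \emph{irreducible} if its only $\Phi$-stable subspaces are $0$ and $M$. This is stronger than the irreducibility of matrix tuples used in \cite{AN}. We say that $M$ is \emph{defined over} a subfield $K\subset\Omega$ if it has a matrix with entries in $K(x)$.

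An automorphism $\rho$ of $\Omega$ over $\bbC$ acts on the coefficients of $A$ and gives a system $\rho M$. Equation \eqref{eq:Lax} says exactly that $TM\cong M$.

\begin{definition}
A system $M$ is \emph{invariant} if $TM\cong M$. It is \emph{periodic} if $T^jM\cong M$ for some $j\ge1$.
\end{definition}

\begin{definition}\label{def:classical}
A subfield of $\Omega$ is \emph{classical} if it is the last term of a chain $k=K_0\subset\dots\subset K_s$ of algebraically closed subfields with $T(K_i)=K_i$, in which each step has one of the following types.
\begin{itemize}
\item[(I)] $K_i$ has transcendence degree one over $K_{i-1}$.
\item[(II)] $K_i=\overline{K_{i-1}(g)}$, where $G$ is an algebraic group over $\calC$, $g\in G(\Omega)$, and $T(g)=ag$ for some $a\in G(K_{i-1})$.
\end{itemize}
\end{definition}

A step of type (I) solves an arbitrary first order algebraic equation. A step of type (II) solves a linear equation when $G=\GL_N$, and adjoins abelian functions when $G$ is an abelian variety. So this is the difference analog of Umemura's class \cite{Umemura}, enlarged by first order equations.

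Let $R\subset\Omega$ be the ring of all $f$ whose translates $T^jf$ $(j\in\bbZ)$ span a finite-dimensional $k$-space. These are the solutions of linear $q$-difference equations over $k$.

\begin{theorem}\label{thm:main}
For an invariant system $M$, the following are equivalent.
\begin{itemize}
\item[(a)] $M$ is defined over a classical field.
\item[(b)] Every composition factor of $M$ is defined over $k$.
\item[(c)] $M$ has a matrix with entries in $R\otimes k(x)$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We shall use two elementary facts repeatedly.
\begin{itemize}
\item[(F1)] If $T^jf=q^if$ with $j\ge1$ and $i\in\bbZ$, then $f\in k$. Indeed, $f^jt^{-i}$ is fixed by $T^j$, so it is algebraic over $\calC$.
\item[(F2)] Let $K\supset\bbC$ be an algebraically closed subfield of $\Omega$. Matrices over $K(x)$ that are gauge equivalent over $\Omega(x)$ are gauge equivalent over $K(x)$. The composition factors of a system defined over $K$ are defined over $K$. Both assertions follow by specializing the coefficients of a gauge matrix to $K$.
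\end{itemize}

\begin{remark}
Suppose that $M$ is defined over a $T$-stable field $L\supset\bbC(t)$ with $L\cap\calC=\bbC$. Then $k$ can be replaced by $\overline{\bbC(t)}$ in (b). Indeed, $L$ and $\calC$ are linearly disjoint over $\bbC$. Hence $\overline L$ and $k$ are algebraically independent over $\overline{\bbC(t)}$, and the additional constants can be specialized.
\end{remark}

\subsection{The field of moduli}

For an algebraically closed field $L\supset k$, the ring $L\otimes k(x)$ consists of the rational functions over $L$ whose finite poles lie in $k$. It is a principal ideal domain.

\begin{lemma}\label{lem:poles}
Let $M$ be periodic and defined over an algebraically closed field $L\supset k$. Then $M$ has a matrix in $\GL_n(L\otimes k(x))$. Moreover, a gauge transformation between two matrices in $\GL_n(\Omega\otimes k(x))$ lies in $\GL_n(\Omega\otimes k(x))$.
\end{lemma}

\begin{proof}
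Let $A$ be a matrix of $M$ over $L(x)$. For $b\neq0$, call the spiral $bq^{\bbZ}$ \emph{singular} if, for large $j$, the product $A(q^jx)A(q^{j-1}x)\cdots A(q^{-j}x)$ fails to be regular and invertible at $x=b$. This condition is gauge invariant, and only finitely many spirals satisfy it. Since $M$ is periodic, a power of $T$ fixes each singular spiral. By (F1), they are all contained in $k$.

For $b\in L\setminus k$, let $\Lambda_b$ be the lattice at $b$ obtained by applying $\Phi^j$ to the standard lattice at $q^jb$, where $j\gg0$. Then $\Phi\Lambda_{qb}=\Lambda_b$. Since these spirals are not singular, $\Lambda_b$ is the standard lattice for all but finitely many $b$. The vectors of $L(x)^n$ that lie in every $\Lambda_b$ form a free $L\otimes k(x)$-module of rank $n$, stable under $\Phi^{\pm1}$. A basis of it gives the required matrix.

For the last assertion, the finite poles of $G^{\pm1}$ outside $k$ form a finite set which is stable under multiplication by $q$. This set is empty.
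\end{proof}

\begin{proposition}\label{prop:moduli}
Let $M$ be periodic. There is a finitely generated extension $k_M\subset\Omega$ of $k$ with the following properties.
\begin{itemize}
\item[(1)] For $\rho\in\Aut(\Omega/k)$, we have $\rho M\cong M$ if and only if $\rho$ is the identity on $k_M$.
\item[(2)] $M$ is defined over an algebraically closed field $K\supset k$ if and only if $K\supset k_M$.
\end{itemize}
\end{proposition}

We call $k_M$ the \emph{field of moduli} of $M$. It is determined by (1), so $T^jM\cong M$ implies $T^j(k_M)=k_M$. It plays the role of the field generated by the accessory parameters (see Section~\ref{sec:appl}).

\begin{proof}
Take $A\in\GL_n(\Omega\otimes k(x))$ by Lemma~\ref{lem:poles}. We first show that the solutions $G$ of
\begin{equation}\label{eq:gauge}
\sigma(G)A=\rho(A)G
\end{equation}
have degrees bounded independently of $\rho\in\Aut(\Omega/k)$. The argument follows the usual bounds for rational solutions \cite{Abramov}.

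The matrices $A^{\pm1}$ and $\rho(A)^{\pm1}$ have a common denominator in $k[x]$ which does not depend on $\rho$. We have $G=\rho(A_{[j]})^{-1}G(q^jx)A_{[j]}$, and there is a similar formula in terms of $G(q^{-j}x)$. Taking $j\gg0$, we see that the poles of $G$ in $\Omega^*$ lie in a fixed finite set and have bounded orders.

Next consider $x=0$. By the formal classification \cite{Praagman}, there are $z=x^{1/N}$ and $P\in\GL_n(\Omega((z)))$ such that $U=\sigma(P)AP^{-1}$ is upper triangular with diagonal entries $a_iz^{\mu_i}$. The classes of the $a_i$ modulo $q^{\bbZ/N}$ are invariants of $M$ up to order. Hence $a_i\in k$ by periodicity and (F1). The matrix $H=\rho(P)GP^{-1}$ satisfies $\sigma(H)U=\rho(U)H$. Therefore
\[
a_jz^{\mu_j}\sigma(H_{ij})-a_iz^{\mu_i}H_{ij}
\]
is a linear combination of entries of $H$ and $\sigma(H)$ with smaller $j-i$, and the orders of the coefficients do not depend on $\rho$. The displayed series has order $\ord H_{ij}+\min(\mu_i,\mu_j)$, except for at most one value of $\ord H_{ij}$. By induction on $j-i$, the order of $H$ is bounded below, and so is that of $G$. The point $x=\infty$ is treated in the same way. This proves the bound.

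Expand $A^{\pm1}$ in a $k$-basis of $k(x)$. Let $V$ be the spectrum of the $k$-algebra generated by the coefficients, and let $\xi\in V(\Omega)$ be the tautological point. Each $\eta\in V(\Omega)$ gives an invertible matrix $A_\eta$. Let $S\subset V(\Omega)$ be the Zariski closure of
\[
\{\rho\xi\mid \rho\in\Aut(\Omega/k),\ \rho M\cong M\}.
\]
The points $\eta$ for which $A_\eta$ is equivalent to $A$ by a gauge matrix within the above bound form a constructible set. It contains a dense subset of $S$, and hence a dense open subset $S^\circ$ of $S$.

If $\rho M\cong M$, then $\rho S=S$. If $\rho S=S$, then $\rho S^\circ$ meets $S^\circ$, so $\rho M\cong M$. Thus the smallest field of definition of $S$ over $k$ satisfies (1), and we take it as $k_M$. If $K\supset k_M$ is algebraically closed, then $S^\circ$ has a $K$-point, so $M$ is defined over $K$. Conversely, if $M$ is defined over $K$, then $\Aut(\Omega/K)$ fixes $k_M$ by (1), so $k_M\subset K$.
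\end{proof}

\section{Reduction at a valuation}\label{sec:red}

\subsection{A review of slopes}

Let $F\supset k$ be a field with a discrete valuation $v$ which is trivial on $k$. We extend $v$ to the Gauss valuation of $F(x)$, given by $v(\sum f_ix^i)=\min v(f_i)$. Let $\calE$ be the completion of $F(x)$. The automorphism $\sigma$ preserves $v$. If $r_i\in k(x)$ are linearly independent over $k$, then
\begin{equation}\label{eq:Gauss}
v\Bigl(\sum f_i\,r_i(x)\Bigr)=\min_i v(f_i).
\end{equation}
The same formula holds with $k$ replaced by any subfield on which $v$ is trivial.

Let $M$ be a system over $F(x)$ with matrix $A$. Choose a cyclic vector, and let $\Phi^n+p_1\Phi^{n-1}+\dots+p_n$ annihilate it. The \emph{slopes} of $M$ at $v$ are the valuations of the roots of $y^n+p_1y^{n-1}+\dots+p_n$. We recall their standard properties \cite[Chapter 14]{Kedlaya}.
\begin{itemize}
\item[(S1)] The slopes do not depend on the cyclic vector. Their sum is $v(\det A)$, and the smallest one is $\min_i v(p_i)/i=\lim_{j}v(A_{[j]})/j$.
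\item[(S2)] Over $\calE$, the system has a canonical filtration in which each quotient has a single slope.
\item[(S3)] All slopes vanish if and only if there is a lattice $\Lambda$ over the valuation ring of $F(x)$ with $\Phi\Lambda=\Lambda$.
\end{itemize}
In case (S3), we say that $M$ has \emph{good reduction} at $v$. Otherwise it has \emph{bad reduction}. Slopes are unchanged by extension of the valued field. So these notions also make sense for a system defined over $\overline F$ and an extension of $v$ to $\overline F$.

\subsection{Good and bad reduction}

The first lemma is an instance of the familiar principle that everywhere good reduction implies isotriviality.

\begin{lemma}\label{lem:good}
Let $K\supset k$ be algebraically closed, and let $Z$ be a normal projective $K$-variety with function field $F\subset\Omega$. Let $M$ be an irreducible periodic system defined over $\overline F$. Suppose that, for each prime divisor $D\subset Z$, the system $M$ has good reduction at every extension of $\ord_D$ to $\overline F$. Then $M$ is defined over $K$.
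\end{lemma}

\begin{proof}
Replace $F$ by a finite extension and $Z$ by its normalization in it. By Lemma~\ref{lem:poles}, we may then assume $A\in\GL_n(F\otimes k(x))$. For each $D$, choose a lattice $\Lambda_D$ as in (S3). We take the standard lattice for all but finitely many $D$. After rescaling the others by elements of $F^*$, every $\Lambda_D$ contains the standard basis. Put
\[
M_0=\{m\in (F\otimes_KK(x))^n\mid m\in\Lambda_D\text{ for all }D\}.
\]
This is a $\Phi$-stable $K(x)$-space containing the standard basis. By \eqref{eq:Gauss}, it is contained in $(H^0(Z,\mathcal O(D'))\otimes_KK(x))^n$ for some divisor $D'$. Hence it is finite-dimensional.

So $M_0$ is a system over $K(x)$, and $M$ is a quotient of $M_0\otimes_{K(x)}\Omega(x)$. Since $M$ is irreducible, (F2) shows that it is defined over $K$.
\end{proof}

Bad reduction produces a formal first integral. The element $u$ below is a non-archimedean form of a Floquet multiplier. It is closely related to the quantum $A$-period of \cite{ACDKV}.

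\begin{lemma}\label{lem:bad}
Let $K\supset k$ and $F=K((\varpi))$, with its usual valuation $v$. Let $\tau$ be an automorphism of $F$ which fixes $q$ and preserves $K$ and $v$. Let $M$ be a system over $F(x)$ with bad reduction such that $\tau M\cong M$. Then there is $u\in F^*$ with
\[
v(u)\neq0,\qquad \tau(u)\in q^{\bbZ}u .
\]
\end{lemma}

\begin{proof}
Here $\calE=K(x)((\varpi))$. Let $c:K(x)\to K$ take the constant term of the Laurent expansion at $x=0$. Applying it coefficientwise gives an $F$-linear map $c:\calE\to F$ with $c\circ\sigma=c$. Every $f\in\calE^*$ has a unique factorization
\[
f=\chi(f)\cdot r(x)\cdot\exp(h),
\]
where $\chi(f)\in F^*$, the function $r\in K(x)$ has the form $x^m(1+O(x))$, and $h\in\calE$ satisfies $v(h)>0$ and $c(h)=0$. By uniqueness, $\chi$ is a homomorphism, it commutes with $\tau$, and
\[
v(\chi(f))=v(f),\qquad \chi(\sigma f)=q^m\chi(f).
\]

By (S2), the system has a canonical subquotient over $\calE$ with a single, nonzero slope. Let $\delta$ be the determinant of a matrix of this subquotient. Then $v(\delta)\ne0$. Since $\tau M\cong M$, we have $\tau(\delta)=\delta\,\sigma(f)/f$ for some $f\in\calE^*$. Hence $u=\chi(\delta)$ has the required properties.
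\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{First order equations}

\begin{proposition}\label{prop:first}
Let $k\subset K\subset L\subset\Omega$ be algebraically closed fields. Suppose that $L$ has transcendence degree one over $K$, and that a power of $T$ preserves $K$. If $M$ is irreducible and periodic and $k_M\subset L$, then $k_M\subset K$.
\end{proposition}

\begin{proof}
Suppose not. Then $F_0=Kk_M$ is the function field of a smooth projective curve over $K$. Choose $j\geq1$ such that $T^j$ preserves $K$ and $M$. It then preserves $F_0$.

Call a place of $F_0/K$ bad if $M$ has bad reduction at some extension of it to $L$. The set of bad places is finite and $T^j$-stable. It is nonempty by Lemma~\ref{lem:good}. Replacing $j$ by a multiple, we may assume that $T^j$ fixes a bad place $v$.

Fix an extension $\bar v$ of $v$ to $L$ at which $M$ has bad reduction. All extensions of $v$ are conjugate. So there is $\rho\in\Aut(\Omega/F_0)$ such that $\tau=\rho T^j$ fixes $\bar v$. We have $\tau=T^j$ on $F_0$. We also have $\tau M\cong M$, because $\rho$ fixes $k_M$.

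Let $K((\varpi))$ be the completion of $F_0$ at $v$. The completions at $\bar v$ of the finite extensions of $F_0$ are the fields $K((\varpi^{1/e}))$, and $\tau$ acts on each of them. Choose $e$ such that $F=K((\varpi^{1/e}))$ contains the coefficients of a matrix of $M$ and of an isomorphism $\tau M\cong M$. Lemma~\ref{lem:bad} gives $u\in F^*$ of nonzero valuation with $\tau(u)=q^iu$. The element $u^jt^{-i}$ is fixed by $\tau$. It equals $z^m$ for some uniformizer $z$ of $F$ and some $m\ne0$. Hence $\tau'=\tau^{|m|}$ fixes $z$. In other words, $\tau'$ acts on $F=K((z))$ through the coefficients only.

Consider the Riemann--Roch space
\[
\mathcal L=\{f\in F_0\mid f\text{ has no pole outside }v,\ v(f)\ge-N\},
\]
where $N$ is so large that $\dim_K\mathcal L\ge2$. It is a finite-dimensional $\tau'$-stable subspace of $K((z))$. It has a unique basis in reduced echelon form with respect to the powers of $z$. By uniqueness, $\tau'$ fixes each element of this basis. On $F_0$, the map $\tau'$ is a power of $T$, so these elements lie in $k\subset K$ by (F1). This contradicts $\dim_K\mathcal L\ge2$.
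\end{proof}

\subsection{Linear equations and abelian functions}

\begin{proposition}\label{prop:group}
Let $K\supset k$ be algebraically closed and $T$-stable, and let $L=\overline{K(g)}$ be a step of type {\rm(II)}. If $M$ is irreducible and periodic and $k_M\subset L$, then $k_M\subset K$.
\end{proposition}

\begin{proof}
We begin with the usual torsor argument of Picard--Vessiot theory. Write $T^j(g)=a_jg$ with $a_j\in G(K)$. Let $Z\subset G$ be the locus of $g$ over $K$, so that $K(Z)=K(g)$. Applying $T$ to the equations of $Z$ gives $a_1Z$. Hence $H=g^{-1}Z$ is fixed by $T$, and so it is defined over $\calC$. The condition $zH\subset Z$ is closed and defined over $K$. It holds at the generic point $g$ of $Z$, and therefore at all $z\in Z$. It follows that $H$ is a connected subgroup and that $Z$ is a right $H$-torsor.

Let $H_1\subset H$ be a subgroup over $\overline{\calC}$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. Some power $T^j$ fixes $H_1$, and it sends the coset $gH_1$ to $a_jgH_1$. Thus $\overline{K(Z/H_1)}$ is $T^j$-stable, and $L$ has transcendence degree one over it. By Proposition~\ref{prop:first}, it contains $k_M$. So $k_M$ is annihilated by the derivation of $L/K$ that generates the action of $H_1$.

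Let $H_{\rm lin}$ be the largest connected linear subgroup of $H$. Its Lie algebra is spanned by the Lie algebras of such subgroups $H_1$. We conclude that
\[
k_M\subset\overline{K(Z')},\qquad Z'=Z/H_{\rm lin}.
\]
By Chevalley's theorem, $Z'$ is a torsor under an abelian variety. In particular it is smooth and projective.

Consider the finitely many prime divisors of $Z'$ at some extension of which $M$ has bad reduction. Let $D\subsetneq Z$ be the preimage of their union. Choose $j$ with $T^jM\cong M$. Then $T^j$ permutes the corresponding valuations. This means that applying $T^j$ to the equations of $D$ gives $a_jD$. Hence $D_0=g^{-1}D\subset H$ is fixed by $T^j$, and so it is defined over $K$. As before, $zD_0\subset D$ for all $z\in Z$. If $D_0$ were nonempty, this would give $Z\subset D$. So $D$ is empty, and Lemma~\ref{lem:good} applied to $Z'$ shows that $M$ is defined over $K$.
\end{proof}

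\subsection{Reducible systems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(b). Let $M$ be defined over the last term $K_s$ of a chain as in Definition~\ref{def:classical}. Its composition factors are defined over $K_s$ by (F2). They are periodic by the Jordan--H\"older theorem. Propositions~\ref{prop:moduli}, \ref{prop:first} and \ref{prop:group} show successively that they are defined over $K_{s-1},\dots,K_0=k$.

(c)$\Rightarrow$(a). Finitely many elements of $R$ lie in a finite-dimensional $T$-stable $k$-space. A basis $f$ of that space satisfies $Tf=af$ with $a\in\GL_N(k)$. If $g$ is a solution as in \eqref{eq:U}, then $g^{-1}f$ is constant. So the entries of $f$ lie in $k(g)$.

(b)$\Rightarrow$(c). Let $S$ be one of $k$, $R$, $\Omega$. By a \emph{pair over $S$} we mean a free $S\otimes k(x)$-module of finite rank with commuting bijections $\Phi$ and $\Psi$, semilinear for $\sigma$ and $T$ respectively. By Lemma~\ref{lem:poles}, the matrices $A$ and $B$ of \eqref{eq:Lax} make $M$ a pair over $\Omega$. The socle filtration of the system $M$ is $\Psi$-stable. It induces a filtration by pairs whose quotients are semisimple as systems.

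We first claim that each quotient $N$ comes from a pair over $k$. By (b) and Lemma~\ref{lem:poles}, we have $N\cong N_0\otimes\Omega$ compatibly with $\Phi$, for some system $N_0$ over $k(x)$. By (F2), $N_0$ can be made into a pair over $k$. The $\Phi$-homomorphisms $N_0\otimes\Omega\to N$ form a finite-dimensional $\Omega$-space on which $\Psi$ acts semilinearly. By \eqref{eq:U}, this space has a basis of $\Psi$-invariant elements. A general $\bbC$-linear combination of them is an isomorphism of pairs. This proves the claim.

Next we show that every pair $P$ over $k$ satisfies
\begin{equation}\label{eq:H1}
H^1\bigl(\bbZ^2,\,P\otimes(\Omega/R)\bigr)=0,
\end{equation}
where $\bbZ^2$ acts by $\Phi$ and $\Psi$. Let $P^0$ and $P^1$ be the kernel and the cokernel of $\Phi-1$ on $P$. It suffices to show that $\Psi-1$ is surjective on $P^0\otimes(\Omega/R)$ and injective on $P^1\otimes(\Omega/R)$.

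The $k$-space $P^0$ is finite-dimensional, and \eqref{eq:U} allows us to solve inhomogeneous linear equations in $\Omega$. This gives the surjectivity. Now let $\sum p_i\otimes f_i\in P^1\otimes(\Omega/R)$ be $\Psi$-invariant, with linearly independent $p_i$. The $f_i$ span a finite-dimensional $T$-stable subspace of $\Omega/R$. Their lifts to $\Omega$, together with finitely many elements of $R$, span a finite-dimensional $T$-stable subspace of $\Omega$. So the lifts lie in $R$, and $f_i=0$. This proves \eqref{eq:H1}.

We finish by induction on the length of the filtration. We show that $M$ comes from a pair over $R$ which is an iterated extension of pairs coming from $k$. By the claim and the induction hypothesis, $M$ is an extension of $N_0\otimes\Omega$ by $M'\otimes_R\Omega$, where $N_0$ is a pair over $k$ and $M'$ is a pair over $R$ of the stated kind. Put $Q=\Hom_{k(x)}(N_0,M')$, a free $R$-module. The extension has a class in $H^1(\bbZ^2,Q\otimes_R\Omega)$. The module $Q\otimes_R(\Omega/R)$ has a filtration whose quotients are as in \eqref{eq:H1}, so its $H^1$ vanishes. Hence the class comes from $H^1(\bbZ^2,Q)$. That is, the extension comes from a pair over $R$. This proves (c).
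\end{proof}

\section{Singularity confinement and degree growth}\label{sec:confine}

Let $M$ be irreducible and invariant. We regard $k_M$ as the function field of the Zariski closure of the solution. The automorphism $T$ of $k_M$ is then a birational $q$-difference equation. Its order is the transcendence degree $d$ of $k_M$ over $k$.

\begin{theorem}\label{thm:confine}
Suppose that $d>0$. Then $d\ge2$, and the following hold.
\begin{itemize}
\item[(1)] There is a smooth $k$-variety $W$ with function field $k_M$ such that $T$ permutes the valuations of the prime divisors of $W$, and $\dim_kH^0(W,\mathcal L)<\infty$ for every line bundle $\mathcal L$.
\item[(2)] Let $\xi$ be a finite tuple generating $k_M$ over $k$. The locus of $(\xi,T^j\xi)$ over $k$, that is, the graph of $T^j$, has degree $O(j^d)$. In particular, the algebraic entropy is zero.
\end{itemize}
\end{theorem}

Assertion (1) says that the time evolution is an isomorphism in codimension one on $W$. The finiteness of $H^0$ replaces compactness. It excludes trivial choices, such as a torus with a monomial map.

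We use the following facts about a smooth projective variety $X$ of dimension $d$. They hold over $k$ by the Lefschetz principle. A real divisor is called \emph{movable} if its class lies in the closed cone spanned by linear systems without fixed components.
\begin{itemize}
\item[(G1)] A divisor which is not pseudo-effective has negative degree on some covering family of curves \cite{BDPP}.
\item[(G2)] Let $\Theta$ be nef, and let $C$ be a curve with $K_X\cdot C<0$. Each point of $C$ lies on a rational curve $C'$ with $\Theta\cdot C'\le 2d\,(\Theta\cdot C)/(-K_X\cdot C)$. This is due to Miyaoka and Mori; see \cite[Theorem II.5.8]{Kollar}.
\item[(G3)] A pseudo-effective divisor $D$ has asymptotic multiplicities $\nu_E(D)\ge0$ along the prime divisors $E$, almost all zero. They are subadditive in $D$, vanish if $D$ is movable, and are at most $\ord_ED$ if $D$ is effective. The divisor $D-\sum\nu_E(D)E$ is movable \cite[Chapter III]{Nakayama}.
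\item[(G4)] Let $\pi:X'\to X$ be a birational morphism of smooth projective varieties, and let $D'$ be effective and exceptional. Then $\nu_E(\pi^*D+D')$ is at least $\ord_ED'$ if $E$ is exceptional, and equals $\nu_{\pi(E)}(D)$ otherwise \cite[Chapter III]{Nakayama}.
\item[(G5)] If $\pi^*D$ is movable for every such $\pi$, then $D$ is nef \cite{Nakayama,ELMNP}.
\end{itemize}
The proof of (1) adapts the standard reason why birational maps between minimal models are isomorphisms in codimension one.

\begin{proof}[Proof of Theorem \ref{thm:confine}]
Proposition~\ref{prop:first} with $K=k$ gives $d\ge2$.

By Lemma~\ref{lem:poles}, $M$ has a matrix in $\GL_n(F\otimes k(x))$ for some finite extension $F/k_M$. Restriction of scalars gives an invertible matrix $\widetilde A$ over $k_M\otimes k(x)$. Its system $\widetilde M$ is the direct sum of the conjugates of $M$ over $k_M$. By Proposition~\ref{prop:moduli}, it is a direct sum of copies of $M$, and so it is invariant. By Lemma~\ref{lem:poles}, the gauge matrix $\widetilde B$ in $T(\widetilde A)\widetilde B=\sigma(\widetilde B)\widetilde A$ is a solution of linear equations over $k_M$. We may therefore take it over $k_M\otimes k(x)$.

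Write $\det\widetilde A=c\,r(x)$, where $c\in k_M^*$ and $r\in k(x)$ has leading coefficient $1$ at $x=0$. Invariance gives $T(c)\in q^{\bbZ}c$. So $c\in k$ by (F1).

(1) For a divisorial valuation $v$ of $k_M/k$, let $-\theta(v)$ be the smallest slope of $\widetilde M$ at $v$. The function $\theta$ is $T$-invariant. The slopes sum to $v(\det\widetilde A)=0$. Hence $\theta(v)\ge0$, with equality if and only if the reduction is good.

By (S1), $\theta(v)=\max_i(-v(p_i)/i)$. Each $v(p_i)$ is a difference of two minima of $v$ over finitely many fixed elements of $k_M$. After resolving finitely many ideals, we thus obtain a smooth projective model $X$ of $k_M$ and an effective $\mathbb Q$-divisor $\Theta$ with
\[
\theta(v)=v(\Theta)\quad\text{for all divisorial }v.
\]
Call such a model \emph{admissible}. Any smooth projective model dominating it is admissible.

\emph{Step 1: $\Theta$ is nef.} On any admissible model, put $\Theta_j=-\sum_E\ord_E(\widetilde A_{[j]})E$. These divisors are supported on a fixed finite set of prime divisors, and $\Theta_j/j\to\Theta$ by (S1). By \eqref{eq:Gauss}, the coefficients of $\widetilde A_{[j]}$ in a $k$-basis of $k(x)$ span a subsystem of $|\Theta_j|$ without fixed components. So $\Theta$ is movable on every admissible model, and (G5) applies.

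\emph{Step 2: $D=K_X+N\Theta$ is pseudo-effective for large $N$.} Let $m\Theta$ be integral, and take $N>2dm$. Suppose that $D$ is not pseudo-effective. By (G1) and (G2), a general point of $X$ lies on a curve $C'$ with $\Theta\cdot C'<2d/N$, that is, with $\Theta\cdot C'=0$. Since $k$ is uncountable, some family of such curves covers $X$. Thus there are a generically finite surjection $X'\to X$ and a projective fibration $X'\to Y$ with $\dim Y=d-1$, whose generic fibre is a smooth curve disjoint from the pull-back of $\Theta$.

Embed $k(X')$ in $\overline{k_M}$ and put $K=\overline{k(Y)}$. Then $M$ has good reduction at every place of $\overline{k_M}/K$. Lemma~\ref{lem:good} gives $k_M\subset K$. This is impossible, because $K$ has transcendence degree $d-1$ over $k$.

\emph{Step 3: construction of $W$.} Let $\mathcal S(X)$ be the set of valuations $\ord_E$, where $E\subset X$ is a prime divisor with $\nu_E(D)=0$. For a birational morphism $\pi:X'\to X$ of admissible models, $K_{X'}+N\pi^*\Theta-\pi^*D$ is effective and its support is the union of the exceptional divisors. So $\mathcal S(X')=\mathcal S(X)$ by (G4). Hence $\mathcal S(X)$ depends only on $k_M/k$, $\theta$ and $N$, and therefore $T$ permutes it.

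Let $E_1,\dots,E_r$ be the prime divisors of $X$ with $\nu_{E_i}(D)>0$, and put $W=X\setminus\bigcup E_i$. The valuations of the prime divisors of $W$ are exactly those in $\mathcal S(X)$.

It remains to show that $H^0(W,\mathcal O(H))$ is finite-dimensional for every very ample divisor $H$ on $X$. Suppose not. Then the moving parts of $|H+l\sum E_i|$ have the form $H+\sum l_iE_i$ with $l_i\geq0$, and $\sum l_i\to\infty$ as $l\to\infty$. Normalizing and passing to a limit, we get a movable divisor $\Delta=\sum c_iE_i\ne0$ with $c_i\ge0$. Put $D^-=\sum\nu_{E_i}(D)E_i$. For small $\varepsilon>0$,
\[
D=(D-D^-+\varepsilon\Delta)+(D^--\varepsilon\Delta)
\]
is the sum of a movable and an effective divisor. By (G3), $\nu_{E_i}(D)\le\nu_{E_i}(D)-\varepsilon c_i$ for all $i$, a contradiction.

(2) Let $V$ and $V_j$ be the loci of $\xi$ and $T^j\xi$ over $k$. They have the same degree. Regard $\widetilde A$ and $T^j\widetilde A$ as matrices depending rationally on $\eta\in V$ and $\eta'\in V_j$, respectively. They are related by the gauge matrix $T^{j-1}(\widetilde B)\cdots T(\widetilde B)\widetilde B$. It lies in $k_M\otimes U_j$, for a $k$-space $U_j$ of matrices over $k(x)$ with $\dim U_j=O(j)$.

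Consider the linear map
\[
G\longmapsto\sigma(G)\,\widetilde A(\eta)-(T^j\widetilde A)(\eta')\,G
\]
on $U_j$. After clearing a denominator, its matrix entries are polynomials in $(\eta,\eta')$ whose degrees are bounded independently of $j$. Let $s$ be its rank at $(\xi,T^j\xi)$. The minors of size $s+1$ have degree $O(j)$. Let $\Gamma$ be an irreducible component of their zero locus in $V\times V_j$ that contains the graph of $T^j$.

Near the generic point of the graph, the kernel of our map is a vector bundle on $\Gamma$. Hence, at the generic point of $\Gamma$, it contains an invertible matrix. Since $\Gamma$ dominates both factors, this generic point can be written as $(\xi,T^j\rho\xi)$ with $\rho\in\Aut(\Omega/k)$. We obtain $T^j\rho\widetilde M\cong\widetilde M$, and hence $\rho M\cong M$. Then $\rho\xi=\xi$ by Proposition~\ref{prop:moduli}. So $\Gamma$ is the graph. It has codimension $d$ in $V\times V_j$, and B\'ezout's theorem gives $\deg\Gamma=O(j^d)$.
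\end{proof}

\section{Applications to $q$-Painlev\'e type equations}\label{sec:appl}

Theorem~\ref{thm:main} concerns $A(x)$ up to rational gauge transformations. In the usual nonlinear equations, the unknown is a polynomial matrix $A(x)$ up to conjugation by matrices independent of $x$. We call such a solution \emph{classical} if its conjugacy class is defined over a classical field, and \emph{algebraic} if it is defined over $k$.

\subsection{Fuchsian systems and the $q$-Garnier system}

Let
\begin{equation}\label{eq:Fuchs}
A(x)=A_0+A_1x+\dots+A_Nx^N\qquad(A_0,A_N\in\GL_n(\Omega))
\end{equation}
satisfy \eqref{eq:Lax} for some $B$. Let $\theta_i$ be the eigenvalues of $A_0$, let $\kappa_i$ be those of $A_N$, and let $b_i$ be the zeros of $\det A$, all counted with multiplicity. We assume that they lie in $k$; usually they are monomials in $t$. We call $A$ \emph{non-resonant} if no ratio $\theta_i/\theta_j$, $\kappa_i/\kappa_j$ or $b_i/b_j$ equals $q^m$ with $m\in\bbZ\setminus\{0\}$. The spectral type and the direction of the deformation are arbitrary.

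\begin{corollary}\label{cor:Fuchs}
A non-resonant solution \eqref{eq:Fuchs} is classical if and only if all composition factors of its linear system are defined over $k$. In particular, a classical solution is algebraic unless there is a relation
\begin{equation}\label{eq:partial}
\prod_{i\in I}\theta_i=q^m\prod_{i\in J}\kappa_i\prod_{i\in J'}(-b_i),\qquad |I|=|J|=r,\quad |J'|=rN,
\end{equation}
with $0<r<n$ and $m\in\bbZ$.
\end{corollary}

\begin{proof}
Let $G$ be an invertible solution of \eqref{eq:gauge}. Suppose that $G$ has poles on a spiral. Let $b$ and $q^ib$, with $i\ge0$, be the first and the last of them. Then $b/q$ and $q^ib$ are both zeros of $\det A=\det\rho(A)$, which contradicts non-resonance. If $x^mG_m$ is the leading term of $G$ at $0$, then $q^mG_mA_0=\rho(A_0)G_m$, so $m=0$. The same argument applies at $\infty$. Hence $G$ is independent of $x$.

By Proposition~\ref{prop:moduli}(1), $k_M$ is therefore the field of definition of the conjugacy class of $A$. The first assertion now follows from Theorem~\ref{thm:main}.

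Suppose that $M$ has a subsystem of rank $r$. Its intersection with $\Omega[x]^n$ is a direct summand which $\Phi$ maps into itself. The determinant $\delta(x)$ of $\Phi$ on this summand is a polynomial dividing $\det A$, and $\delta(0)$ is a product of $r$ of the $\theta_i$. By the formal classification at $\infty$, the leading term of $\delta$ is $q^m\prod_{i\in J}\kappa_i\,x^{rN}$ with $|J|=r$. This gives \eqref{eq:partial}.
\end{proof}

For $n=2$, this applies to the $q$-Garnier system \cite{SakaiGarnier} in any number of variables. A periodic system of rank one is defined over $k$, by Lemma~\ref{lem:poles} and (F1). We obtain the following.

\begin{corollary}\label{cor:Garnier}
A non-resonant solution of the $q$-Garnier system is classical if and only if it is algebraic or its Lax linear equation is reducible.
\end{corollary}

\begin{remark}
A system built from rank one by $q$-middle Laplace transforms, $q$-middle convolutions and additions, with parameters in $k$, is defined over $k$. So an invariant system whose composition factors arise in this way is always classical.
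\end{remark}

\subsection{The $q$-Painlev\'e equation of type $A_4^{(1)}$}

As a non-Fuchsian example, we take Murata's system \cite{Murata}, which was studied in \cite[Section 5]{AN}. Here $A=A_0+A_1x+\operatorname{diag}(\kappa_1,0)x^2$, the eigenvalues of $A_0$ are $\theta_1t$ and $\theta_2t$, and
\[
\det A=\kappa_1\kappa_2(x-a_1t)(x-a_2t)(x-a_3).
\]
All parameters lie in $\bbC^*$, and $\theta_1\theta_2=-\kappa_1\kappa_2a_1a_2a_3$.

\begin{corollary}\label{cor:A4}
Suppose that none of the six numbers
\[
\theta_1/\theta_2,\qquad a_1/a_2,\qquad -\theta_i/(\kappa_2a_j)\quad(i,j=1,2)
\]
lies in $q^{\bbZ}$. Then every classical solution of the $q$-Painlev\'e equation of type $A_4^{(1)}$ is algebraic.
\end{corollary}

\begin{proof}
A matrix in $\GL_2(\Omega[[x^{-1}]])$ transforms $A$ into $\operatorname{diag}(\kappa_1x^2,\kappa_2x)$. Hence a solution $G$ of \eqref{eq:gauge} is regular at $\infty$. At the other points, we argue as in Corollary~\ref{cor:Fuchs}. So $G$ is independent of $x$, and $k_M$ is the field of definition of the conjugacy class of $A$.

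A subsystem of rank one would give a polynomial $\delta$ dividing $\det A$, with $\delta(0)=\theta_it$ and leading term $q^m\kappa_2x$ or $q^m\kappa_1x^2$. Comparing powers of $t$, we get $\theta_i=-q^m\kappa_2a_j$ or $\theta_i=q^m\kappa_1a_ja_3$ with $j\in\{1,2\}$. The second relation is equivalent to $\theta_{3-i}=-q^{-m}\kappa_2a_{3-j}$. Both are excluded. So $M$ is irreducible, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

\subsection{Summary}

We proved that the classical solutions of any $q$-Painlev\'e type equation are exactly those whose linear system is an iterated extension of algebraic ones (Theorem~\ref{thm:main}). For an irreducible linear system, we also proved singularity confinement and polynomial degree growth on the Zariski closure of the solution (Theorem~\ref{thm:confine}). Corollaries~\ref{cor:Fuchs}, \ref{cor:Garnier} and \ref{cor:A4} give explicit forms of the first result.

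\subsection{Future work}

Three questions are not settled here.
\begin{itemize}
\item[(i)] Theorem~\ref{thm:main} reduces the description of classical solutions to that of irreducible algebraic solutions, but it does not classify the latter. They are $q$-difference systems in two variables with algebraic coefficients. The multivariable $q$-middle Laplace transform proposed in \cite{AN} may be a suitable tool for them.
\item[(ii)] The decomposable extensions of \cite{SNishioka2} allow auxiliary changes of the base field, which Definition~\ref{def:classical} does not. We have not proved Theorem~\ref{thm:main} for that class. Nor have we proved differential transcendence of the non-classical solutions.
\item[(iii)] We expect the degree of the rational map $T^j$ in Theorem~\ref{thm:confine} to grow exactly quadratically. We also expect $W$ to carry an invariant rational symplectic form, which would imply that $d$ is even.
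\end{itemize}

\end{document}
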